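# Entropy Production and Gravitino Abundance after Preheating

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Gravitino production is studied in the plasma left by resonant inflaton decay, without assuming that this plasma thermalizes. We use the leading-logarithm kinetic theory of the minimal supersymmetric standard model (MSSM) with arbitrary isotropic spectra. The production rate can then far exceed the thermal rate at the same energy density. We prove that any such excess is accompanied by entropy production, whose total is limited by the equilibrium entropy. The final abundance therefore exceeds that for instantaneous thermalization by a relative amount of at most $O(\sqrt\epsilon)$, where $\epsilon$ is the ratio of the Hubble rate to the thermal collision rate. The bound is uniform in the initial spectrum, and its leading term is attained. As an application, we bound the enhancement due to parametric resonance in terms of the energy fraction that the resonance transfers.

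## I. Introduction

Inflation leaves the universe almost empty, and its particle content is created afterwards by the decay of the inflaton. The gravitino is a sensitive record of this period: it interacts too weakly to reach equilibrium, and its abundance is tightly constrained. The decay often begins with parametric resonance, or preheating [1], which puts much of the energy into soft bosons with very large occupation numbers.

Fujisaki, Kumekawa, Yamaguchi and Yoshimura [2] found that this explosive stage can raise the gravitino abundance well above the estimate based on Born decay. They argued for immediate thermalization by comparing rates, and then used thermal distributions. The thermal production rate has since been calculated with much care [3–5]. For perturbative inflaton decay, production before thermalization has been found to be small when the cross section is constant [6, 7].

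For preheating the question has remained open. Estimates based on lattice spectra of scalar fields suggest that collisions of the amplified quanta can overproduce gravitinos [8, 9]. Ellis et al. [6] set this source aside because the evolution of the spectra is poorly understood. Studies of gauge plasmas with a single initial momentum scale find rapid equilibration [10], but do not bound the yield for general spectra.

In this paper we derive such a bound. Let $N$ be the comoving number of gravitinos produced by collisions. Let $N_{\rm th}$ be the number that would be produced if the plasma had the same energy density but were thermal at all times. We show that

$$
N\le N_{\rm th}\left(1+C\sqrt\epsilon+C\,g^{-4/3}\epsilon\right),\qquad
\epsilon=\left\langle\frac{H}{g^4LT}\right\rangle . \tag{1}
$$

Here $g$ is the size of the gauge couplings, $L=\ln(1/g)$, and $T$ is defined by the energy density. The average is weighted by thermal production. The constant $C$ is independent of the initial spectrum and of the way the inflaton delivers its energy.

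Equation (1) is proved within the leading-logarithm kinetic theory specified in Section II. It is an asymptotic statement, since we have not evaluated $C$. A second bound with an explicit coefficient is given for the strongly overoccupied stage.

The argument distinguishes two regions. When the bosons are strongly overoccupied, diffusion and drag in momentum space cannot balance, and entropy grows rapidly. When occupation is moderate and entropy grows slowly, all species are close to equilibrium with a common fugacity $z\le1$, and $z=1$ gives the most gravitinos at fixed energy. The limited supply of entropy then restricts the time spent in any state that outproduces equilibrium.

Using entropy production to control the distance from equilibrium is an established method for the nonrelativistic Landau and Landau–Fermi–Dirac equations [11]. The inequalities needed here involve bosons with unbounded occupation and no conserved number, and we derive them below.

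## II. Model

Let the inflaton $\xi$ decay into MSSM fields, for example through the Higgs coupling of Ref. [2]. We begin at a time $t_0$ from which the products form a weakly coupled gas of effectively massless particles. We take this gas to be homogeneous, isotropic, unpolarized, symmetric between particles and antiparticles, and free of condensates.

Each supermultiplet supplies one bosonic and one fermionic species $a$, with equal numbers of states $\nu_a$ and distributions $f_a(p,t)$. Whatever their shapes, we define $T$ by

$$
\rho=\frac1{2\pi^2}\sum_a\nu_a\int p^3f_a\,dp=\frac{\pi^2}{30}g_*T^4,\qquad g_*=\frac{915}{4}.
$$

For a gauge group $i$ of dimension $d_i$, put $w_a=\nu_aC_2(a)/d_i$, where $C_2$ is the quadratic Casimir. Define

$$
I=\sum_aw_a\!\int\! p^2f_a(1\pm f_a)\,dp,\quad
J=2\sum_aw_a\!\int\! pf_a\,dp,\quad
F=\sum_aw_a\!\int\!\frac{p^2f_a'^2}{f_a(1\pm f_a)}\,dp . \tag{2}
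$$

Upper signs refer to bosons. The Debye mass is $m_D^2=g_i^2J/2\pi^2$, and $T_*=I/J$ equals $T$ in equilibrium. We treat $L$ and the couplings $g_i\sim g$ as constants.

Two kinds of collision contribute at leading logarithm [12, 13]. Exchange of a soft gauge boson gives

$$
\dot f_a\supset\frac{g_i^4LC_2(a)}{16\pi^3p^2}\,\partial_p\Big(p^2\big[If_a'+Jf_a(1\pm f_a)\big]\Big).
$$

Multiplying by $\ln[(1\pm f_a)/f_a]$ and integrating gives the entropy production $d_ig_i^4LD/32\pi^5$, where

$$
D=IF-J^2=I\sum_aw_a\Delta_a,\qquad
\Delta_a=\int p^2\,\frac{[f_a'+f_a(1\pm f_a)/T_*]^2}{f_a(1\pm f_a)}\,dp . \tag{3}
$$

Exchange of a soft fermion converts a boson $b$ into a fermion $\psi$ of the same momentum. We call such a pair a link. A gauge boson is linked to every fermion charged under its group. A scalar is linked to its superpartner and to the gauginos it couples to. These links connect all MSSM species.

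For one link, put $A=f_b(1-f_\psi)$ and $B=f_\psi(1+f_b)$, and let a tilde denote evaluation at the second particle's momentum. The squared amplitudes for $b\bar b\leftrightarrow\psi\bar\psi$ and $b\psi\leftrightarrow\psi b$ both have a pole $g^4s/|t|$. With $\Psi(X,Y)=(X-Y)\ln(X/Y)$, their entropy production involves

$$
\Psi(A\tilde A,B\tilde B)+\Psi(A\tilde B,B\tilde A)
=(\tilde A+\tilde B)\Psi(A,B)+(A+B)\Psi(\tilde A,\tilde B),
$$

integrated with the measure $p\,dp\,\tilde p\,d\tilde p$. Since $A+B=f_b+f_\psi$, each link $e$ contributes at least $\kappa_eg^4LE_e$, where $\kappa_e>0$ is a constant and

$$
E_e=\int p\,(f_b+f_\psi)\,dp\int p\,\Psi(A,B)\,dp . \tag{4}
$$

For quarks and gluons, Eqs. (3) and (4) reproduce the entropy production found in Ref. [13].

We use only three properties of the evolution. Below, $R$ is the scale factor and $s$ is the entropy density.

**(A)** Entropy grows at least as fast as these collisions require:

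$$
\frac{d(R^3s)}{dt}\ge R^3\sigma,\qquad
\sigma=\sum_i\frac{d_ig_i^4L}{32\pi^5}D_i+g^4L\sum_e\kappa_eE_e . \tag{5}
$$

All other collisions, including collinear splitting and Yukawa processes, only add entropy. So does any inflaton source of the form $\dot f_a=\Gamma_a(p,t)(1\pm2f_a)$ with $\Gamma_a\ge0$.

**(B)** The inflaton gives energy to the plasma and is eventually exhausted. Thus $RT$ is nondecreasing and tends to a constant.

**(C)** For each group, $I$ and $J$ are finite and $I\le\Theta J^{3/2}$, with $1\le\Theta\lesssim1/g$. This follows from a validity condition of kinetic theory itself: the soft scattering rate must be smaller than the screening mass (Ref. [12], Eq. (1.17)).

At leading logarithm, a gravitino is made when a gaugino scatters softly off a species $a$. The small-$t$ limit of processes B, F, G and H in Table 1 of Ref. [3], summed over states, is

$$
|\mathcal M|^2\to\frac{4h_ig_i^2\nu_aC_2(a)}{M^2}\,\frac{s^2}{|t|},\qquad
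h_i=1+\frac{M_i^2}{3m_{3/2}^2}.
$$

Here $s,t$ are Mandelstam variables, $M_i$ is the gaugino mass and $M$ is the reduced Planck mass. The scatterer keeps its momentum and so supplies the factor $f_a(1\pm f_a)$. We use the two-body phase space $dt/8\pi s$, the integral $\int dt/|t|=2L$ and the angular average $\langle s\rangle=2p_1p_2$. The rate per unit volume is then

$$
\gamma=\sum_i\gamma_i,\qquad
\gamma_i=\frac{h_id_ig_i^2L}{8\pi^5M^2}\,I\,n,\qquad n=\int p^2f_{\lambda_i}\,dp , \tag{6}
$$

where $\lambda_i$ is the gaugino. In equilibrium this agrees with the logarithmic term in Eq. (44) of Ref. [3].

No constant multiple of the thermal rate bounds Eq. (6) uniformly in $g$. Take thermal gluinos and gluons with $f=f_0e^{-p/Q}$, where $f_0Q^4\sim T^4$. Then $I\sim f_0^{5/4}T^3$, so the enhancement approaches $g^{-5/2}$ as $f_0$ approaches $1/g^2$. We must therefore control how long such states survive.

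## III. Overoccupation and Entropy Production

We compare $In$ with its equilibrium value $(In)_{\rm eq}$ at the same energy density, for one gauge group and at one instant. The letters $c$ and $C$ denote positive constants that depend only on the particle content and the ratios $g_i/g$. We set $T=1$ and define

$$
\delta=\frac{\sigma}{g^4LT^4},
$$

so that $D\le C\delta$ and $E_e\le C\delta$. We may assume that $\delta$ is finite.

Every species has $\int p^3f\,dp\le C$. Splitting integrals at $p=1$ and using the Cauchy–Schwarz inequality gives, for any fixed level $f_c$,

$$
\int p^2\min(f,f_c)\,dp\le C,\qquad
J\le C(1+\sqrt I),\qquad
\Big(\int p^2f\,dp\Big)^2\le C\int pf\,dp . \tag{7}
$$

In particular, the Pauli principle gives $n\le C$.

### The region of large $I$

Choose $f_c=\sinh^24$, and let $I_a,F_a$ be the unweighted contributions of species $a$ to Eq. (2). Integration by parts, the Cauchy–Schwarz inequality and Eq. (7) give

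$$
2\int p\min(f,f_c)\,dp=-\int_{f<f_c}p^2f'\,dp\le C\sqrt{F_a}.
$$

Only bosons can exceed $f_c$. For them, $u=2\,{\rm arsinh}\sqrt f$ satisfies $F_a=\int p^2u'^2dp$, and $u$ vanishes at infinity because the energy is finite. If $p_a$ is the largest momentum at which $f=f_c$, then

$$
8=u(p_a)\le\int_{p_a}^\infty|u'|\,dp\le\sqrt{F_a/p_a}.
$$

It follows that

$$
2\int p\,(f-f_c)_+\,dp\le2\sqrt{p_aI_a}\le\tfrac14\sqrt{F_aI_a}.
$$

Summing over species gives $J\le\sqrt F\,(C_1+\tfrac14\sqrt I)$ for a constant $C_1$. Put $K=16C_1^2$. For $I\ge K$ we have $J^2\le IF/4$, and Eq. (3) yields

$$
D\ge3J^2\qquad(I\ge K). \tag{8}
$$

Property (C) now gives

$$
In\le CI\le CI^{4/3}\le C\Theta^{4/3}J^2\le C\Theta^{4/3}\delta\qquad(I\ge K). \tag{9}
$$

### The region of moderate $I$

For $I<K$ we shall prove

$$
In\le(In)_{\rm eq}\,(1+C\eta),\qquad\eta=\sqrt\delta . \tag{10}
$$

Since $In\le C$ in this region, we may assume that $\eta$ is smaller than a suitable constant. We may also assume $In>(In)_{\rm eq}$. Then $I\ge c$ and $n\ge c$, and Eq. (7) gives $\int pf_\lambda\,dp\ge c$.

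*All species have nearly the same profile.* Define angles and a norm by

$$
\tan^2\phi_a=\frac{f_a}{1\pm f_a},\qquad \|\phi\|^2=\int p\,\phi^2\,dp .
$$

Fermions have $f=\sin^2\phi$. Bosons have $\phi<\pi/4$ and $f\ge\sin^2\phi$. On a link,

$$
\Psi(A,B)\ge4(\sqrt A-\sqrt B)^2=4(1+2f_b)\sin^2(\phi_b-\phi_\psi).
$$

Suppose one end of a link has $\|\phi\|\ge c$. The first factor in Eq. (4) is then bounded below, so $\|\phi_b-\phi_\psi\|\le C\eta$. For small $\eta$, the other end also has $\|\phi\|\ge c$, with a smaller constant. Starting from the gaugino and following the finitely many links, we obtain for all species

$$
\|\phi_a-\phi_\lambda\|\le C\eta,\qquad\int pf_a\,dp\ge c . \tag{11}
$$

Thus $c\le J\le C$ and $c\le T_*\le C$. We now change units to $T_*=1$, which only alters constants.

*The charged bosons are nearly thermal.* Let $b$ be a boson charged under the group. Put $x=\tan\phi_b<1$, $v=2x'+x$ and $\omega=1-e^{-p}$. Since $f_b=x^2/(1-x^2)$, Eq. (3) becomes

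$$
\Delta_b=\int\frac{p^2v^2}{(1-x^2)^2}\,dp\le C\eta^2 . \tag{12}
$$

Consider a maximal interval on which $x>e^{-p/2}$. There $1-x^2\le p$, so $\int v^2dp\le\Delta_b$ on that interval. The difference $x-e^{-p/2}$ tends to zero at its left end; at the origin this follows from $x<1$. Integrating $2x'+x=v$ from that end gives, for every $p$,

$$
x\le e^{-p/2}+\tfrac12\sqrt{\Delta_b\,\omega}. \tag{13}
$$

Next put $\beta=e^{1/2}x(1)$, so that $\beta\le1+C\eta$. The function $y=x-\beta e^{-p/2}$ solves $2y'+y=v$ with $y(1)=0$. Therefore

$$
|y(p)|\le\int_p^1|v|\,dq\quad(p<1),\qquad
p|y(p)|\le\frac12\int_1^p(1+p-q)\,e^{-(p-q)/2}\,q|v|\,dq\quad(p>1).
$$

Apply Hardy's inequality to the first bound and Young's convolution inequality to the second. Together they give $\int(1+p^2)y^2dp\le C\int p^2v^2dp$. With $\sqrt{z_b}=\min(\beta,1)$ we conclude that

$$
\int(1+p^2)\big(x-\sqrt{z_b}\,e^{-p/2}\big)^2dp\le C\eta^2,\qquad0\le z_b\le1 . \tag{14}
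$$

Closeness in this norm does not by itself control $f_b$, which is singular at $x=1$. We treat two ranges separately. The range $\omega<16\Delta_b$ lies in $p<C\eta^2$, and contributes at most $C\eta\sqrt{I_b}\le C\eta$ to $\int pf_b\,dp$. In the remaining range, Eq. (13) implies

$$
1-x^2\ge\omega\Big(1-\tfrac54\sqrt{\Delta_b/\omega}\Big),\qquad
f_b\le\frac{x^2}{\omega}\Big(1+2\sqrt{\Delta_b/\omega}\Big).
$$

The integral $\int px^2\omega^{-3/2}dp$ is bounded, because $x<1$ and $\int px^2dp\le C$. Using Eq. (14) and $p/\omega\le1+p$ in the first term gives

$$
\int pf_b\,dp\le z_b\,\zeta(2)+C\eta . \tag{15}
$$

*The moments are controlled.* By Eqs. (11) and (14), the numbers $\sqrt{z_b}$ agree to within $C\eta$. Call one of the $z_b$ simply $z$. Then every species satisfies

$$
\|\phi_a-\phi_z\|\le C\eta,\qquad\tan\phi_z=x_z=\sqrt z\,e^{-p/2}.
$$

Let $f_z$ be the corresponding Bose or Fermi distribution.

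For a fermion, $y=\sqrt f-\sqrt{f_z}$ has $\|y\|\le C\eta$ and $\int p^3y^2dp\le C$. The Cauchy–Schwarz inequality then gives $\int p^2y^2dp\le C\eta$. Expanding $f=(\sqrt{f_z}+y)^2$ shows that $\int pf\,dp$ and $\int p^2f\,dp$ exceed their values for $f_z$ by at most $C\eta$. It also shows that $\int p^3f\,dp$ falls below its value for $f_z$ by at most $C\eta$.

The same lower bound on the energy holds for every boson. Convexity of $x^2/(1-x^2)$ gives

$$
f\ge f_z-2e^{-p/2}\omega^{-2}\,|x-x_z|,
$$

while $\|x-x_z\|\le C\eta$ and $\int p^5e^{-p}\omega^{-4}dp$ is finite.

Let a subscript 1 denote equilibrium at temperature $T_*$ and $z=1$. Put $\chi_m(z)={\rm Li}_m(-z)/{\rm Li}_m(-1)$. Bosons and fermions have equal weights, and the bosons supply two thirds of $J_1$. We have therefore shown

$$
\frac J{J_1}\le\frac{2z+\chi_2}3+C\eta,\qquad
\frac n{n_1}\le\chi_3+C\eta,\qquad
\frac\rho{\rho_1}\ge\frac{\sum_{k\ \rm odd}z^kk^{-4}}{\sum_{k\ \rm odd}k^{-4}}-C\eta . \tag{16}
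$$

*Unit fugacity gives the largest rate.* The function $\chi_m(z)/z$ is proportional to $\int p^{m-1}(e^p+z)^{-1}dp$, and hence convex. It equals 1 at $z=1$. At $z=0$ it equals $12/\pi^2$ for $m=2$ and $4/(3\zeta(3))$ for $m=3$, both below $5/4$. Thus $\chi_m\le z[1+(1-z)/4]$. Since $1+\alpha(1-z)\le z^{-\alpha}$ for $\alpha>0$,

$$
\frac{2z+\chi_2}{3}\,\chi_3\le z^{11/12}\,z^{3/4}=z^{5/3}.
$$

By Jensen's inequality, the ratio of sums in Eq. (16) is at least $z^{\bar k}$, where

$$
\bar k=\frac{14\,\zeta(3)}{15\,\zeta(4)}<\frac{10}{9}.
$$

Hence $z^{5/3}\le(z^{\bar k})^{3/2}$. Using $I/I_1=J/J_1$, we find

$$
\frac{In}{I_1n_1}\le\Big(\frac\rho{\rho_1}\Big)^{3/2}+C\eta .
$$

The ratio $\rho/\rho_1$ is bounded above and below, and $(In)_{\rm eq}=I_1n_1(\rho/\rho_1)^{3/2}$. This proves Eq. (10).

Combining the two regions and summing over gauge groups, we obtain for every state satisfying (C)

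$$
\gamma\le\gamma_{\rm eq}(T)\left[1+C\sqrt\delta+C\,\Theta^{4/3}\delta\right]. \tag{17}
$$

Equations (7) and (8) also give $J\le CT^2(1+\sqrt\delta)$. The number density of any gauge-charged boson therefore obeys

$$
n_b^2\le CT^6\big(1+\sqrt\delta\big). \tag{18}
$$

## IV. Thermal History after Inflation

It remains to bound the time average of $\delta$. Property (B) gives $\dot T/T\ge-H$. With property (A) and $s\ge0$, this implies

$$
\frac d{dt}\big(T^2R^3s\big)\ge T^2R^3\sigma-2HT^2R^3s .
$$

Equilibrium maximizes the entropy at fixed energy, so $s\le2\pi^2g_*T^3/45$. In particular, $T^2R^3s$ vanishes at late times. Integrating from $t_0$ and dropping the nonpositive initial term gives

$$
\int_{t_0}^\infty R^3T^2\sigma\,dt\le\frac{4\pi^2g_*}{45}\int_{t_0}^\infty R^3HT^5\,dt .
$$

Let $\langle\cdots\rangle$ denote the time average with weight $R^3T^6$, which is proportional to the thermal production rate per comoving volume. The last inequality then reads

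$$
\langle\delta\rangle\le\frac{4\pi^2g_*}{45}\,\epsilon,\qquad
\epsilon=\left\langle\frac H{g^4LT}\right\rangle . \tag{19}
$$

No information about the initial spectrum has entered.

In a decelerating universe, $H/T=RH/RT$ decreases with time, so $\epsilon$ is at most the value of $H/g^4LT$ at $t_0$. If the plasma then carries about half of the total energy, the illustrative values $g^2=1/2$ and $L=1$ give

$$
\epsilon\lesssim10^{-3}\,\frac{T(t_0)}{10^{14}\ {\rm GeV}}.
$$

## V. Gravitino Abundance

Pauli blocking and absorption of gravitinos can only lower their number. Hence $N\le\int R^3\gamma\,dt$, to be compared with $N_{\rm th}=\int R^3\gamma_{\rm eq}\,dt$. We average Eq. (17) and use $\langle\sqrt\delta\rangle\le\sqrt{\langle\delta\rangle}$ together with Eq. (19). The result is

$$
\boxed{\;N\le N_{\rm th}\left[1+C\sqrt\epsilon+C\,\Theta^{4/3}\epsilon\right].\;} \tag{20}
$$

Since $\Theta\lesssim1/g$, this proves Eq. (1). It includes both the helicity-3/2 and the goldstino components. It also applies to the axino, whose rate differs from the goldstino rate only by a prefactor [5].

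The leading coefficient cannot be lowered. In the absence of a source, a thermal spectrum with $T\propto1/R$ solves the kinetic equations and gives $N=N_{\rm th}$. In that case, the supremum of the yield over all initial spectra of given energy is $N_{\rm th}[1+O(\sqrt\epsilon)]$ as $\epsilon\to0$ at fixed $g$.

Collisions of two amplified bosons, the process behind the estimates of Refs. [8, 9], have no logarithm and are absent from Eq. (6). For gauge-charged bosons they cannot upset the result. Their cross sections are of order $g^2/M^2$, with the same helicity factors [3], and their final states are fermionic. Their rate is therefore at most a constant times the cross section times $n_bn_{b'}$. By Eqs. (18) and (19), they add at most $C(1+\sqrt\epsilon)N_{\rm th}/L$.

For the strongly overoccupied stage we can give an explicit coefficient. Consider a non-Abelian group, with adjoint Casimir $C_A$. Suppose that the mean gaugino momentum is at most $T_*$, and that the mean square momentum is at most $P^2$. Put $j=f_\lambda'+f_\lambda(1-f_\lambda)/T_*$. Then

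$$
\int p^3j\,dp=-3n+\frac1{T_*}\int p^3f_\lambda(1-f_\lambda)\,dp\le-2n .
$$

The Cauchy–Schwarz inequality gives $\Delta_\lambda\ge4n/P^2$. Since $w_\lambda=2C_A$, Eqs. (3), (5) and (6) imply

$$
\gamma_i\le\frac{h_iP^2}{2g_i^2C_AM^2}\,\sigma .
$$

The integral $\int R^3\sigma\,dt$ cannot exceed the final comoving entropy. However long this stage lasts, its contribution to the final ratio $Y=n_{3/2}/s$ is therefore

$$
\Delta Y_i\le\frac{h_iP^2}{2g_i^2C_AM^2}. \tag{21}
$$

Take gluinos no harder than thermal ones at the initial temperature, $P^2=13T^2$, and $g_3^2=1/2$. Then $\Delta Y_3\le4.4\,h_3T^2/M^2$. For comparison, the cross section of Ref. [6] gives a thermal helicity-3/2 yield of about $8\times10^{-4}\,T/M$. For $h_3=1$, the ratio of the bound to this yield is about $0.2\,(T/10^{14}\ {\rm GeV})$.

We finally return to the two-stage history of Ref. [2]. Let the resonance end at $t_0$ with $\rho/\rho_\xi=r$. Let the remaining inflaton decay at a rate $\Gamma$, and take $\Gamma/H(t_0)\to0$ at fixed $r$. The two stages then contribute separately to $N_{\rm th}\propto\int R^3\rho^{3/2}dt$. With $X=R/R_0$, the first gives

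$$
\sqrt3\,M(R^3\rho_\xi)_0\;r^{3/2}\!\int_1^\infty\!\frac{dX}{X^2\sqrt{X+r}}
=\sqrt3\,M(R^3\rho_\xi)_0\left[\sqrt{r(1+r)}-{\rm arsinh}\sqrt r\right].
$$

By dimensional analysis, the second gives $\sqrt3\,b_0M(R^3\rho_\xi)_0$, where $b_0$ is the pure number obtained for ordinary Born decay. The final entropy comes from the second stage. Equation (20) therefore becomes

$$
\frac{Y}{Y_{\rm Born}}\le
\left[1+\frac{\sqrt{r(1+r)}-{\rm arsinh}\sqrt r}{b_0}\right]
\left[1+C\sqrt\epsilon+C\,\Theta^{4/3}\epsilon\right], \tag{22}
$$

where $Y_{\rm Born}$ is the thermal yield without resonance. The first bracket is the enhancement for instantaneous thermalization. The second shows that, for small $\epsilon$, no spectrum left by the resonance can increase it appreciably.

Several questions lie outside this result. We have not proved a matching lower bound for every spectrum, or extended the sharp coefficient beyond leading logarithm. Gravitinos made before $t_0$, including those created by the homogeneous inflaton [14], must be added separately. Decay products that have no gauge interactions, such as the scalars simulated in Ref. [9], are not covered.

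To summarize, an MSSM plasma can produce gravitinos faster than a thermal plasma of the same energy only while it produces entropy. In leading-logarithm kinetic theory, this makes the instantaneous-thermalization abundance an asymptotically sharp upper bound after preheating, whatever spectrum the resonance leaves behind.
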